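\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\xd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\stackrel{*}{\rightharpoonup}}
\newcommand{\mU}{\mathcal U}
\renewcommand{\div}{\operatorname{div}}
\allowdisplaybreaks

\title[Local asymptotics by monotonicity]
{Local asymptotics by monotonicity for a viscous Cahn--Hilliard
model of tumor growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the nonlocal-to-local convergence theorem of
Davoli, Rocca, Scarpa and Trussardi for a viscous Cahn--Hilliard system
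with chemotaxis. The phase variable converges strongly because the
equation for the chemical potential is monotone up to a linear term.
No compactness or $\Gamma$-convergence theorem for nonlocal energies is
used, and the chemotaxis coefficient need not be small. One regularity
assertion in the original statement is false, and we prove its sharp form.
We also derive the local optimality conditions directly, and recover the
convergence of the nonlocal control problems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns a diffuse interface model of tumor growth that goes
back to \cite{HZO}. Its unknowns are the tumor phase $\ph$, the chemical
potential $\mu$ and the nutrient $\sigma$. In $(0,T)\times\Omega$ they solve
\begin{align}
\label{s1}
&\partial_t\ph-\div(m(\ph)\nabla\mu)=R-h(\ph)u,
\qquad R=P(\ph)(\sigma+\chi(1-\ph)-\mu),\\
\label{s2}
&\mu=\tau\partial_t\ph+B_\ep\ph+\psi'(\ph)-\chi\sigma,\\
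\label{s3}
&\partial_t\sigma-\div[n(\ph)\nabla(\sigma+\chi(1-\ph))]=-R+w,
\end{align}
with no-flux boundary conditions and given initial values. The sources
$u,w$ model therapies and act as controls. In the nonlocal problem,
$\ep>0$ and
\[
B_\ep v(x)=\int_\Omega J_\ep(x-x')(v(x)-v(x'))\xd x'
\]
for a kernel of range proportional to $\ep$. In the local problem,
$\ep=0$ and $B_0=-\Delta$ with Neumann conditions.

For the Cahn--Hilliard equation alone, the limit $\ep\searrow0$ was studied
in \cite{MRST,DST1,DST2}, with degenerate mobility in \cite{ES}, and with
rates in \cite{AH}. The system above was treated by Davoli, Rocca, Scarpa
and Trussardi \cite{DRST}. (Our references to that paper are to the arXiv
version of November 2023.) They prove convergence of weak solutions
\cite[Thm.~3.1]{DRST} and apply it to an optimal control problem.
Their passage to the limit uses three results from \cite{DST2}, namely
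Lemmas~3.3 and~3.4 and Proposition~3.1. These rest on the
Bourgain--Brezis--Mironescu formula \cite{BBM}, on Ponce's Poincar\'e
inequality, compactness theorem and $\Gamma$-convergence theorem
\cite{P1,P2}, and on test functions corrected by an auxiliary nonlocal
problem. Hurm and Moser \cite{HM} later obtained rates for a different
tumor model, with constant mobilities and a strong limit solution. They
use the same compactness lemma, together with \cite{AH}.

Our main point is that \cite[Thm.~3.1]{DRST} needs no compactness from the
nonlocal energy. We read \eqref{s2} as an evolution equation for $\ph$.
It is monotone up to a linear term, and the energy estimate bounds its
forcing in $L^2(0,T;H^1(\Omega))$. We test it with $\ph_\ep-\ph$, where
$\ph$ is the \emph{weak} limit, not yet known to solve any equation. The
forcing term tends to zero by Rellich's theorem, and Gronwall's lemma gives
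strong convergence. All we need about the kernels is an elementary lemma on
difference quotients. The estimate on $B_\ep\ph_\ep$ and the closure
argument for maximal monotone graphs in \cite{DRST} are not needed either.

We also take $\theta=\sigma+\chi(1-\ph)$ as an unknown. This removes the
cross-diffusion, and reduces the convergence of $\sigma_\ep(t)$ to one
estimate for the heat equation.

The result is Theorem~\ref{th:main}, whose proof occupies
Sections~\ref{sec:set} and~\ref{sec:state}. Its hypotheses are weaker than
those of \cite[Thm.~3.1]{DRST}. It gives all the conclusions of that
theorem but one: the assertion $\ph\in L^2(0,T;H^3(\Omega))$ is false for
general data in $H^1(\Omega)$, and we determine exactly when it holds.

Several ingredients are borrowed. The test functions for the a priori
bounds and for uniqueness are those of \cite{DRST}, where $\theta$ already
appears in that role. Rescaled difference quotients and their weak limits
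come from Andreu, Maz\'on, Rossi and Toledo \cite{AMRT}, who build on
\cite{BBM}. Testing with the difference from a weak limit is a classical
device for monotone operators \cite{Lions}.

The last two sections deal with the application to control.
Section~\ref{sec:opt} proves the optimality conditions of
\cite[Thm.~5.2]{DRST} by the usual adjoint calculation (see \cite{Tr}),
applied to increments of the state. This avoids the nonlocal control
problems altogether. Section~\ref{sec:dual} recovers the convergence of
those problems \cite[Thms.~4.1 and~5.1]{DRST}.

\section{Setting and a preliminary lemma}\label{sec:set}

Fix $T>0$ and a smooth bounded domain $\Omega\subset\R^d$, $d\in\{2,3\}$.
Let $Q=(0,T)\times\Omega$ and
\[
H=L^2(\Omega),\qquad V=H^1(\Omega),\qquad
W=\{v\in H^2(\Omega):\partial_{\bf n}v=0\}.
\]
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $H$,
and $\|\cdot\|_p$, $\|\cdot\|_*$ for the norms of $L^p(\Omega)$, $V^*$.
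We abbreviate $L^p(0,T;V)$ to $L^p(V)$, $C^0([0,T];H)$ to $C(H)$, and so on.
The operator $B_0:V\to V^*$ is given by
$\langle B_0v,\zeta\rangle=(\nabla v,\nabla\zeta)$, and
$E_\ep(v)=\frac12\langle B_\ep v,v\rangle$ for $\ep\ge0$.
Constants $c,C>0$ never depend on $\ep$, which tends to zero along a
sequence.

We use the embeddings $V\subset L^6(\Omega)$ and
$L^{6/5}(\Omega)\subset V^*$, and the Aubin--Lions lemma
\cite[Cor.~4]{Simon}: if $X_0\subset X_1\subset X_2$ are Banach spaces and
the first embedding is compact, then $L^2(X_0)\cap H^1(X_2)$ embeds
compactly in $L^2(X_1)$, and $L^\infty(X_0)\cap H^1(X_2)$ in $C(X_1)$.

Our standing hypotheses are the following.
\begin{enumerate}[label={\bf A\arabic*}]
\item $J_\ep(z)=\ep^{-d-2}J(z/\ep)$, where $J\in L^1(\R^d)$ is nonnegative,
radial and compactly supported, with $\int J(z)z_1^2\xd z=2$.
\item $\psi\in C^2(\R)$, $\psi\ge0$, $|\psi'|\le C(1+\psi)$ and
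$-C\le\psi''(s)\le C(1+s^2)$.
\item $\tau>0$ and $\chi\ge0$.
\item $m,n$ are continuous and $c\le m,n\le C$.
\item $P$ is continuous and $0\le P(s)\le C(1+s^4)$.
\item $h$ is continuous and bounded.
\item The initial data $(\ph_{0,\ep},\sigma_{0,\ep})\in V\times H$ converge
in $H\times H$ to $(\ph_0,\sigma_0)\in V\times H$, and
$E_\ep(\ph_{0,\ep})+\|\psi(\ph_{0,\ep})\|_1+\|\ph_{0,\ep}\|_6\le C$.
\end{enumerate}
These follow from {\bf A1}--{\bf A7} of \cite{DRST}, whose kernels
correspond to $J(z)=\rho(|z|)|z|^{-\alpha}$. For uniqueness we add a
condition implied by {\bf B3}--{\bf B4} of that paper.
\begin{enumerate}[label={\bf B}]
\item $m=n=1$, and $P,h$ are bounded and Lipschitz continuous.
\end{enumerate}

Set $\theta=\sigma+\chi(1-\ph)$ and $f(s)=\psi'(s)+\chi^2(1-s)$. Then
$-L\le f'(s)\le C(1+s^2)$ for some $L>0$, and \eqref{s1}--\eqref{s3} become
\begin{align}
\label{e1}
\partial_t\ph-\div(m(\ph)\nabla\mu)&=R-h(\ph)u,
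\qquad R=P(\ph)(\theta-\mu),\\
\label{e2}
\tau\partial_t\ph+B_\ep\ph+f(\ph)&=\mu+\chi\theta,\\
\label{e3}
\partial_t\theta+\chi\partial_t\ph-\div(n(\ph)\nabla\theta)&=-R+w.
\end{align}
As in \cite{DRST}, a \emph{weak solution} for $\ep\ge0$ is a triple
\[
\ph\in H^1(H)\cap L^\infty(V),\qquad \mu\in L^2(V),\qquad
\sigma\in H^1(V^*)\cap L^2(V)
\]
that takes the initial values and satisfies \eqref{e1}--\eqref{e3} in
$V^*$ for a.e.\ $t$, with $\langle-\div F,\zeta\rangle=(F,\nabla\zeta)$.
For such a triple, $\theta$ has the regularity of $\sigma$,
$f(\ph)\in L^\infty(H)$ and $R\in L^2(L^{6/5}(\Omega))$. If $\ep=0$, then
\eqref{e2} and elliptic regularity also give $\ph\in L^2(W)$.

Under the hypotheses of \cite{DRST}, weak solutions exist for each small
$\ep>0$ and all $u\in L^\infty(Q)\cap H^1(H)$, $w\in L^\infty(Q)$
\cite[Thm.~2.3]{F}. Like \cite{DRST}, we take the solutions at fixed
$\ep>0$ as given.

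Let $X=L^2(\Omega\times\R^d;\frac12J(z)\xd x\xd z)$ and define
\[
D_\ep v(x,z)=1_\Omega(x+\ep z)\frac{v(x+\ep z)-v(x)}{\ep},\qquad
D_0v(x,z)=z\cdot\nabla v(x).
\]
Then
\begin{equation}\label{form}
\langle B_\ep v,\zeta\rangle=(D_\ep v,D_\ep\zeta)_X .
\end{equation}
For $\ep>0$ and $v,\zeta\in H$ this follows by symmetrizing and setting
$x'=x+\ep z$. For $\ep=0$ and $v,\zeta\in V$ it follows from
$\frac12\int Jz_iz_j\xd z=\delta_{ij}$.

\begin{lemma}[Difference quotients]\label{lem:D}
Assume {\bf A1}.
\begin{enumerate}[label=\rm(\roman*)]
\item If $v\in V$, then $\|D_\ep v\|_X\le C\|v\|_V$ and $D_\ep v\to D_0v$
in $X$.
\item If $v_\ep\wto v$ in $H$ and $D_\ep v_\ep$ is bounded in $X$, then
$v\in V$ and $D_\ep v_\ep\wto D_0v$ in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Extend $v$ to $H^1(\R^d)$ by a bounded extension operator. For each $z$,
the quotient $(v(\cdot+\ep z)-v)/\ep$ has $L^2$ norm at most $C|z|\|v\|_V$
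and tends to $z\cdot\nabla v$ in $L^2$. Also $1_\Omega(x+\ep z)\to1$ for
$x\in\Omega$. Apply dominated convergence in $x$, then in $z$.

(ii) Let $G$ be a weak limit point of $D_\ep v_\ep$. Take
$\zeta\in C_c^\infty(\Omega)$ and $\kappa\in L^2(J\xd z)$. For small $\ep$,
\[
(D_\ep v_\ep,\zeta\kappa)_X=\frac12\int J(z)\kappa(z)\int_\Omega
v_\ep(x)\frac{\zeta(x-\ep z)-\zeta(x)}\ep\xd x\xd z .
\]
The quotients of $\zeta$ converge uniformly, so
$(G,\zeta\kappa)_X=-\frac12\int J\kappa\,(v,z\cdot\nabla\zeta)\xd z$.
The choice $\kappa=z_i$ gives $|(v,\partial_i\zeta)|\le\|G\|_X\|\zeta\|$,
hence $v\in V$. The identity now says that $G-D_0v$ is orthogonal to all
products $\zeta\kappa$. Their span is dense in $X$, so $G=D_0v$.
\end{proof}

\section{Nonlocal-to-local convergence of the states}\label{sec:state}

\begin{theorem}[Convergence of the states]\label{th:main}
Assume {\bf A1}--{\bf A7}. Let $(u_\ep,w_\ep)\wsto(u,w)$ in
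$L^\infty(Q)^2$, and let $(\ph_\ep,\mu_\ep,\sigma_\ep)$ be nonlocal weak
solutions with data $(\ph_{0,\ep},\sigma_{0,\ep},u_\ep,w_\ep)$.
Then there is a local weak solution $(\ph,\mu,\sigma)$ with data
$(\ph_0,\sigma_0,u,w)$ such that, along a subsequence,
\begin{align*}
&\ph_\ep\to\ph\ \text{ in }C(H),
&&\ph_\ep\wsto\ph\ \text{ in }H^1(H)\cap L^\infty(L^6(\Omega)),\\
&\sigma_\ep\to\sigma\ \text{ in }L^2(H)\cap C(V^*),
&&\sigma_\ep\wsto\sigma\ \text{ in }H^1(V^*)\cap L^\infty(H),\\
&\mu_\ep\wto\mu\ \text{ in }L^2(V),
&&\theta_\ep\wto\theta\ \text{ in }L^2(V).
\end{align*}
If {\bf B} holds as well, we have the following.
\begin{enumerate}[label=\rm(\alph*)]
\item For any two local weak solutions, with differences denoted by hats,
\begin{multline}\label{dep}
\|\hat\ph\|_{H^1(H)\cap L^\infty(V)}+\|\hat\mu\|_{L^2(V)}
+\|\hat\sigma\|_{L^\infty(H)\cap L^2(V)}\\
\le C\big(\|\hat\ph_0\|_V+\|\hat\sigma_0\|
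+\|\hat u\|_{L^2(L^{6/5}(\Omega))}+\|\hat w\|_{L^2(L^{6/5}(\Omega))}\big).
\end{multline}
The constant is uniform for data in bounded subsets of
$V\times H\times L^\infty(Q)^2$. In particular, the local solution is
unique and the whole sequence converges.
\item $\sigma_\ep\to\sigma$ in $C(H)$.
\item $\ph\in L^2(\delta,T;H^3(\Omega))$ for every $\delta\in(0,T)$, and
$\ph\in L^2(0,T;H^3(\Omega))$ if and only if $\ph_0\in W$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
The subsequence is implicit in the statement of \cite[Thm.~3.1]{DRST} and
is extracted in its proof. That theorem also asserts
$\ph\in L^2(0,T;H^3(\Omega))$ for all $\ph_0\in V$, by appeal to
\cite{FGR}, which concerns the system without viscosity. By (c), any
$\ph_0\in V\setminus W$ is a counterexample. The choice
$\ph_{0,\ep}=\ph_0$ is admissible by Lemma~\ref{lem:D}(i).
\end{remark}

\subsection{Uniform estimates}
In this subsection we omit the index $\ep$ from solutions and controls. Let
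\[
Y=1+E_\ep(\ph)+\int_\Omega\psi(\ph)+\tfrac12\|\ph\|^2+\tfrac12\|\theta\|^2 .
\]
Test \eqref{e1}, \eqref{e2}, \eqref{e3} with $\mu$, $\partial_t\ph$,
$\theta$, respectively. In the sum the coupling terms cancel, leaving
\begin{multline*}
Y'+\tau\|\partial_t\ph\|^2+\int_\Omega\big(m(\ph)|\nabla\mu|^2
+n(\ph)|\nabla\theta|^2+P(\ph)|\theta-\mu|^2\big)\\
=(\ph-\chi^2(1-\ph),\partial_t\ph)-(h(\ph)u,\mu)+(w,\theta).
\end{multline*}
Testing \eqref{e2} with $1$ bounds the mean of $\mu$. By {\bf A2} and
Poincar\'e's inequality,
\[
\|\mu\|_V\le C(\|\nabla\mu\|+\|\partial_t\ph\|+Y).
\]
Since $|(h(\ph)u,\mu)|\le C\|\mu\|$, Young's inequality gives
\[
Y'+c(\|\partial_t\ph\|^2+\|\nabla\mu\|^2+\|\nabla\theta\|^2)\le CY.
\]
By {\bf A7} and Gronwall's lemma,
\begin{equation}\label{est1}
\|\ph\|_{H^1(H)}+\sup_t\|D_\ep\ph(t)\|_X+\|\mu\|_{L^2(V)}
+\|\theta\|_{L^\infty(H)\cap L^2(V)}\le C.
\end{equation}
This calculation is also valid for $\ep=0$, where
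$\ph\in H^1(H)\cap L^2(W)$.

Next we test \eqref{e2} with a truncation of $\ph^5$. For $k>0$ let
$\beta(s)=(\max\{-k,\min\{s,k\}\})^5$ and $\Phi(s)=\int_0^s\beta$. Then
\[
|\beta(s)|^{6/5}\le s\beta(s)\le6\Phi(s)\le s^6,\qquad
(f(s)-f(0))\beta(s)\ge-6L\Phi(s).
\]
As $\beta$ is nondecreasing, $(B_\ep\ph,\beta(\ph))\ge0$ by \eqref{form}.
Testing with $\beta(\ph)$ therefore shows that $Z=1+\int_\Omega\Phi(\ph)$
satisfies
\[
\tau Z'\le6LZ+\|\mu+\chi\theta-f(0)\|_6(6Z)^{5/6}
\le C(1+\|\mu+\chi\theta\|_V)Z,
\]
with $C$ independent of $k$. Apply Gronwall's lemma and let $k\to\infty$:
\begin{equation}\label{est2}
\sup_t\|\ph(t)\|_6\le C.
\end{equation}
Thus $f(\ph)$ is bounded in $L^\infty(H)$, $P(\ph)$ in
$L^\infty(L^{3/2}(\Omega))$, and $R$ in $L^2(L^{6/5}(\Omega))$.
By \eqref{e3}, $\theta$ is bounded in $H^1(V^*)$.

\subsection{Passage to the limit}
Choose a subsequence along which $\ph_\ep,\mu_\ep,\theta_\ep$ converge
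weakly$^*$ to $\ph,\mu,\theta$ in the spaces just listed. By Aubin--Lions,
$\theta_\ep\to\theta$ in $L^2(H)\cap C(V^*)$. Weak convergence in $H^1(H)$
gives $\ph_\ep(t)\wto\ph(t)$ in $H$ for every $t$. In particular $\ph$ and
$\sigma:=\theta-\chi(1-\ph)$ take the initial values $\ph_0$ and $\sigma_0$.
By Lemma~\ref{lem:D} and \eqref{est1}, $\ph(t)$ is bounded in $V$, and for
every $t$
\begin{equation}\label{Dconv}
D_\ep\ph_\ep(t)\wto D_0\ph(t),\qquad D_\ep\ph(t)\to D_0\ph(t)
\qquad\text{in }X.
\end{equation}

We come to the key step. Put $e_\ep=\ph_\ep-\ph$ and write \eqref{e2} as
\[
\tau\partial_te_\ep+B_\ep e_\ep+f(\ph_\ep)-f(\ph)
=(\mu_\ep+\chi\theta_\ep)-(\tau\partial_t\ph+f(\ph))-B_\ep\ph .
\]
Test with $e_\ep$. Since $B_\ep\ge0$ and $f'\ge-L$,
\begin{multline*}
\frac\tau2\ddt\|e_\ep\|^2-L\|e_\ep\|^2\\
\le\|\mu_\ep+\chi\theta_\ep\|_V\|e_\ep\|_*
+|(\tau\partial_t\ph+f(\ph),e_\ep)|+|(D_\ep\ph,D_\ep e_\ep)_X| .
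\end{multline*}
Each term on the right tends to zero in $L^1(0,T)$:
\begin{itemize}
\item The embedding $H\subset V^*$ is compact, so $\|e_\ep(t)\|_*\to0$
pointwise and boundedly, hence in $L^2(0,T)$. The other factor is bounded
in $L^2(0,T)$.
\item The second term tends to zero a.e., because $e_\ep(t)\wto0$ in $H$.
It is dominated by $C\|\tau\partial_t\ph+f(\ph)\|$.
\item The third term is uniformly bounded. By \eqref{Dconv} it pairs a
strongly convergent sequence with a weakly null one.
\end{itemize}
As $e_\ep(0)\to0$ in $H$, Gronwall's lemma gives $\ph_\ep\to\ph$ in $C(H)$.
The convergences of $\sigma_\ep=\theta_\ep-\chi(1-\ph_\ep)$ follow.

It remains to identify the equations. We may assume $\ph_\ep\to\ph$ a.e.\
in $Q$. Then $f(\ph_\ep)\wto f(\ph)$ in $L^2(Q)$, since this sequence is
bounded and converges a.e. Fix $\zeta\in V$. By dominated convergence,
$m(\ph_\ep)\nabla\zeta$, $n(\ph_\ep)\nabla\zeta$ and $h(\ph_\ep)\zeta$
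converge strongly in $L^2(Q)$, so they can be paired with $\nabla\mu_\ep$,
$\nabla\theta_\ep$ and $u_\ep$. By \eqref{Dconv} and Lemma~\ref{lem:D}(i),
\[
(B_\ep\ph_\ep(t),\zeta)=(D_\ep\ph_\ep(t),D_\ep\zeta)_X
\to(\nabla\ph(t),\nabla\zeta)
\]
pointwise and boundedly in $t$. Finally, \eqref{est2} and interpolation
give $\ph_\ep(t)\to\ph(t)$ in $L^{24/5}(\Omega)$. By {\bf A5} and dominated
convergence, $P(\ph_\ep)\to P(\ph)$ in $L^2(L^{6/5}(\Omega))$. Since
$\theta_\ep-\mu_\ep\wto\theta-\mu$ in $L^2(L^6(\Omega))$, we get
$R_\ep\wto P(\ph)(\theta-\mu)$ in $L^1(Q)$, and by boundedness in
$L^2(L^{6/5}(\Omega))$.

Pair \eqref{e1}--\eqref{e3} with $\zeta$, integrate over any time interval,
and let $\ep\searrow0$. This shows that $(\ph,\mu,\sigma)$ is a local weak
solution.

\subsection{Uniqueness for the local system}
Assume {\bf B} and consider two local weak solutions, indexed by $1$ and
$2$. Write $\hat G=G(\ph_1)-G(\ph_2)$ for $G\in\{f,P,h\}$. The differences
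satisfy
\begin{equation}\label{diff}
\begin{aligned}
\partial_t\hat\ph+B_0\hat\mu&=\hat R-\hat hu_2-h(\ph_1)\hat u,\\
\tau\partial_t\hat\ph+B_0\hat\ph+\hat f&=\hat\mu+\chi\hat\theta,\\
\partial_t\hat\theta+\chi\partial_t\hat\ph+B_0\hat\theta&=-\hat R+\hat w,
\end{aligned}
\end{equation}
where $\hat R=P(\ph_1)(\hat\theta-\hat\mu)+\hat P(\theta_2-\mu_2)$. Set
\[
\hat Y=\|\hat\ph\|_V^2+\|\hat\theta\|^2,\qquad
N^2=\|\partial_t\hat\ph\|^2+\|\hat\mu\|_V^2+\|\hat\theta\|_V^2 .
\]
Test with $\hat\mu$, $\partial_t\hat\ph$, $\hat\theta$ as before, and drop
the nonnegative term containing $P(\ph_1)$:
\begin{multline*}
\tfrac12\hat Y'+\tau\|\partial_t\hat\ph\|^2+\|\nabla\hat\mu\|^2
+\|\nabla\hat\theta\|^2\le(\hat\ph-\hat f,\partial_t\hat\ph)\\
+(\hat P(\theta_2-\mu_2),\hat\mu-\hat\theta)
-(\hat hu_2+h(\ph_1)\hat u,\hat\mu)+(\hat w,\hat\theta).
\end{multline*}
We have $|\hat P|+|\hat h|\le C|\hat\ph|$, and by \eqref{est1} with $\ep=0$,
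\[
\|\hat f\|\le C(1+\|\ph_1\|_6^2+\|\ph_2\|_6^2)\|\hat\ph\|_6
\le C\|\hat\ph\|_V .
\]
The second equation in \eqref{diff} then bounds the mean of $\hat\mu$ by
$C(\|\partial_t\hat\ph\|+\hat Y^{1/2})$. Hence
\[
\hat Y'+cN^2\le C\hat Y
+CN\big[(1+\|\theta_2-\mu_2\|_3)\hat Y^{1/2}
+\|\hat u\|_{6/5}+\|\hat w\|_{6/5}\big].
\]
By \eqref{est1}, $\|\theta_2-\mu_2\|_3$ is bounded in $L^2(0,T)$ in terms
of the data. Young's inequality and Gronwall's lemma give \eqref{dep},
because $\hat\sigma=\hat\theta+\chi\hat\ph$. This proves (a).

\subsection{Further properties of the limit}
Under {\bf B}, $R_\ep$ is bounded in $L^2(Q)$. By \eqref{e3},
$\theta_\ep-\theta$ solves a heat equation whose source is bounded in
$L^2(Q)$. Testing it with $\theta_\ep-\theta$ gives
\[
\sup_t\|(\theta_\ep-\theta)(t)\|^2\le\|(\theta_\ep-\theta)(0)\|^2
+C\|\theta_\ep-\theta\|_{L^2(Q)}\to0,
\]
and (b) follows.

For (c), observe that
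$\|\nabla f(\ph)\|\le C(1+\|\ph\|_6^2)\|\nabla\ph\|_6\le C\|\ph\|_W$. Thus
\[
\tau\partial_t\ph+(I+B_0)\ph=g:=\mu+\chi\theta+\ph-f(\ph)\in L^2(V).
\]
Expand in an orthonormal basis of eigenfunctions of $I+B_0$, with
eigenvalues $\lambda_j\ge1$. For $k=1,2,3$, the sum
$\sum_j\lambda_j^kv_j^2$ characterizes $V$, $W$, $W\cap H^3(\Omega)$,
respectively, and is equivalent to the squared norm. We have
\[
\ph_j(t)=e^{-\lambda_jt/\tau}\ph_{0,j}
+\frac1\tau\int_0^te^{-\lambda_j(t-s)/\tau}g_j(s)\xd s .
\]
The last term has $L^2(0,T)$ norm at most
$\lambda_j^{-1}\|g_j\|_{L^2(0,T)}$, so these terms sum to an element of
$L^2(H^3(\Omega))$. For the first term,
\[
\int_\delta^T\sum_j\lambda_j^3e^{-2\lambda_jt/\tau}\ph_{0,j}^2\xd t
=\frac\tau2\sum_j\lambda_j^2\ph_{0,j}^2
\big(e^{-2\lambda_j\delta/\tau}-e^{-2\lambda_jT/\tau}\big).
\]
This is finite for $\delta>0$. For $\delta=0$ it is finite exactly when
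$\ph_0\in W$. Theorem~\ref{th:main} is proved.\qed

\section{The optimal control problem}\label{sec:opt}

From now on we assume {\bf A1}--{\bf A7}, {\bf B}, and the following
conditions. All of them hold in the setting of \cite[Sec.~4]{DRST}.
\begin{enumerate}[label={\bf C\arabic*}]
\item $\mU\subset L^\infty(Q)^2$ is convex, bounded and weakly$^*$ closed.
For small $\ep>0$, each control in $\mU$ has a nonlocal weak solution, and
we fix one.
\item $\alpha_\Omega,\alpha_Q,\beta_Q,\alpha_u,\beta_w\ge0$,
$\ph_\Omega\in H$ and $\ph_Q,\sigma_Q\in L^2(Q)$.
\item $P,h\in C^1(\R)$.
\end{enumerate}
By Theorem~\ref{th:main}, each control in $\mU$ has a unique local state.
For $\ep\ge0$ let
\begin{multline*}
j_\ep(u,w)=\frac{\alpha_\Omega}2\|\ph(T)-\ph_\Omega\|^2\\
+\frac12\int_Q\big(\alpha_Q|\ph-\ph_Q|^2+\beta_Q|\sigma-\sigma_Q|^2
+\alpha_uu^2+\beta_ww^2\big),
\end{multline*}
where $(\ph,\mu,\sigma)$ is the state for $\ep$ and $(u,w)$. With
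\[
b=P'(\ph)(\theta-\mu),\qquad g_2=\beta_Q(\sigma-\sigma_Q),\qquad
g_1=\alpha_Q(\ph-\ph_Q)+\chi g_2,
\]
the dual system for $(p,q,r)$ and $y:=p+\tau q+\chi r$ is
\begin{align}
\label{d1}
-\partial_ty+B_\ep q+f'(\ph)q&=b(p-r)-h'(\ph)up+g_1,\\
\label{d2}
q&=B_0p+P(\ph)(p-r),\\
\label{d3}
-\partial_tr+B_0r&=P(\ph)(p-r)+\chi q+g_2,
\end{align}
with $y(T)=\alpha_\Omega(\ph(T)-\ph_\Omega)$ and $r(T)=0$. This is the dual
system of \cite{DRST} after $\chi$ times its third equation has been added
to the first. As there, solutions are required to satisfy $p\in L^2(W)$ and
$r\in H^1(H)\cap L^\infty(V)\cap L^2(W)$, together with
\[
(q,y)\in L^2(H)\times H^1(H)\ \text{ if }\ep>0,\qquad
(q,y)\in L^2(V)\times H^1(V^*)\ \text{ if }\ep=0.
\]
In both cases $y\in C(H)$.

\begin{theorem}[First order conditions]\label{th:foc}
For $\ep=0$ and any control in $\mU$, the dual system has a unique solution.
Let $(\bar u,\bar w)$ minimize $j_0$ on $\mU$, with phase $\bar\ph$ and dual
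solution $(p,q,r)$. Then, for all $(u,w)\in\mU$,
\[
\int_Q(\alpha_u\bar u-h(\bar\ph)p)(u-\bar u)
+\int_Q(\beta_w\bar w+r)(w-\bar w)\ge0 .
\]
\end{theorem}

\subsection{The local dual system}
Since $\tau q=y-p-\chi r$, equation \eqref{d2} is equivalent to
\begin{equation}\label{ell}
p+\tau B_0p+\tau P(\ph)(p-r)=y-\chi r .
\end{equation}
As $0\le P\le C$, this determines $p$ and $q$ at each time as linear
functions of $(y,r)$. For every $\ep\ge0$,
\begin{equation}\label{pq}
\|p\|_W+\|q\|\le C(\|y\|+\|r\|).
\end{equation}
For $\ep=0$ we are left with two backward heat equations,
\[
-\partial_tr+B_0r=K_2(y,r)+g_2,\qquad
-\partial_ty+\tfrac1\tau B_0y=\tfrac\chi\tau B_0r+K_1(y,r)+g_1,
\]
where $K_2=P(\ph)(p-r)+\chi q$ and
$K_1=\frac1\tau B_0p-f'(\ph)q+b(p-r)-h'(\ph)up$.
Since $\|f'(\ph)\|_3\le C$, estimate \eqref{pq} gives
\[
\|K_1\|_*+\|K_2\|\le\gamma\,(\|y\|+\|r\|),\qquad
\gamma:=C(1+\|b\|_3)\in L^2(0,T).
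\]
Freeze the arguments of $K_1,K_2$ at $(\tilde y,\tilde r)\in C(H)^2$, and
solve in $H^1(V^*)\cap L^2(V)$, first for $r$ and then for $y$. By the
energy estimate for the heat equation, the linear part of this affine map
satisfies
\[
\|y(t)\|^2+\|r(t)\|^2
\le C\int_t^T\gamma^2(\|\tilde y\|^2+\|\tilde r\|^2)\xd s .
\]
Some iterate is therefore a contraction, and there is a unique fixed point.
The regularity of $r$ follows because its source lies in $L^2(Q)$ and
$r(T)=0$.

\subsection{The variational inequality}
Use \eqref{diff} with $(u_2,w_2)=(\bar u,\bar w)$ and
$(\hat u,\hat w)=\lambda(u-\bar u,w-\bar w)$, where $\lambda\searrow0$.
The differences are $O(\lambda)$ in the norms of \eqref{dep}. For
$G\in\{f,P,h\}$ write
\[
\hat G=(G'(\bar\ph)+\delta_G)\hat\ph,\qquad
\delta_G=\int_0^1\big(G'(\bar\ph+s\hat\ph)-G'(\bar\ph)\big)\xd s .
\]
Each $G'$ is continuous with at most quadratic growth, so it acts
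continuously from $L^6(\Omega)$ to $L^3(\Omega)$. Hence
$\|\delta_G(t)\|_3\to0$ a.e.\ and boundedly. By H\"older's inequality and
dominated convergence, the terms
\[
\delta_f\hat\ph,\qquad \delta_h\hat\ph\,\bar u,\qquad
\delta_P\hat\ph\,(\theta_2-\mu_2),\qquad
\hat P(\hat\theta-\hat\mu),\qquad \hat h\hat u
\]
are $o(\lambda)$ in $L^2(L^{6/5}(\Omega))$. Up to these errors, we may
replace $\hat f$ by $f'(\bar\ph)\hat\ph$, $\hat R$ by
$P(\bar\ph)(\hat\theta-\hat\mu)+b\hat\ph$, and $\hat hu_2+h(\ph_1)\hat u$
by $h'(\bar\ph)\bar u\hat\ph+h(\bar\ph)\hat u$.

Test the three equations in \eqref{diff} with $p,q,r\in L^2(V)$ and add.
The terms in $\hat\mu$ cancel by \eqref{d2}. Equations \eqref{d1} and
\eqref{d3} turn the terms in $\hat\ph$ and $\hat\theta$ into
$\ddt[(\hat\ph,y)+(\hat\theta,r)]+(g_1,\hat\ph)+(g_2,\hat\theta)$.
Integrating in time,
\[
(\hat\ph(T),y(T))+\int_Q(g_1\hat\ph+g_2\hat\theta)
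=\int_Q(r\hat w-h(\bar\ph)p\hat u)+o(\lambda).
\]
Since $\hat\sigma=\hat\theta+\chi\hat\ph$, the left side is the increment
of the three tracking terms of $j_0$, up to $O(\lambda^2)$. Minimality gives
\[
0\le\int_Q(\alpha_u\bar u-h(\bar\ph)p)\hat u
+\int_Q(\beta_w\bar w+r)\hat w+o(\lambda).
\]
Dividing by $\lambda$ proves Theorem~\ref{th:foc}.\qed

\section{Nonlocal-to-local convergence of the control problems}
\label{sec:dual}

The results below were steps towards Theorem~\ref{th:foc} in \cite{DRST}.
Nothing above depends on them. That paper obtains minimizers and dual
solutions at fixed $\ep>0$ from \cite{F}, and we again take them as given.

\begin{theorem}[Convergence of controls and dual systems]\label{th:dual}
\leavevmode
\begin{enumerate}[label=\rm(\roman*)]
\item Let $\bar v=(\bar u,\bar w)$ minimize $j_0$ on $\mU$, and let $v_\ep$
minimize $j_\ep(v)+\frac12\|v-\bar v\|_{L^2(Q)}^2$ on $\mU$. Then
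$v_\ep\to\bar v$ strongly in $L^2(Q)^2$ and weakly$^*$ in $L^\infty(Q)^2$,
and the states converge as in Theorem~\ref{th:main}.
\item Suppose that $J\ge c$ on some annulus centered at $0$, as is true for
the kernels of \cite{DRST}. Let $(u_\ep,w_\ep)\wsto(u,w)$ in $\mU$. Then the
nonlocal dual solutions converge to the local one:
\begin{gather*}
p_\ep\to p\ \text{ in }L^2(W),\qquad q_\ep\to q\ \text{ in }L^2(H),\\
r_\ep\to r\ \text{ in }C(H)\cap L^2(V),\qquad
r_\ep\wsto r\ \text{ in }H^1(H)\cap L^\infty(V)\cap L^2(W),
\end{gather*}
and $p_\ep+\tau q_\ep\to p+\tau q$ strongly in $C(V^*)$ and weakly$^*$ in
$H^1(V^*)\cap L^\infty(H)$.
\end{enumerate}
\end{theorem}

\subsection{Convergence of the controls}
Along any subsequence with $v_\ep\wsto\tilde v\in\mU$, minimality and
Theorem~\ref{th:main} give
\[
\limsup\tfrac12\|v_\ep-\bar v\|_{L^2(Q)}^2
\le\lim j_\ep(\bar v)-\liminf j_\ep(v_\ep)
\le j_0(\bar v)-j_0(\tilde v)\le0 .
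\]
This proves (i). If the first components are bounded in $H^1(H)$, as in
\cite{DRST}, they also converge weakly in that space.

\subsection{An interpolation inequality}
The control $u_\ep$ in \eqref{d1} may oscillate in space, so for (ii) we do
use compactness from the nonlocal energy. We obtain it from a normalized
convolution, in the manner of Burago, Ivanov and Kurylev \cite{BIK}. We
claim that, for small $\ep$ and all $v\in H$,
\begin{equation}\label{interp}
\|v\|^2\le C(\|v\|_*+\ep\|v\|)(\|v\|+\|D_\ep v\|_X).
\end{equation}
Take a smooth radial $\eta\ge0$, not identically zero and supported in the
annulus, so that $\eta+|\nabla\eta|\le CJ$. With
$\eta_\ep=\ep^{-d}\eta(\cdot/\ep)$, set
\[
a(x)=\int_\Omega\eta_\ep(x-x')\xd x',\qquad
Sv(x)=\frac1{a(x)}\int_\Omega\eta_\ep(x-x')v(x')\xd x' .
\]
The interior cone condition gives $a\ge c$ on $\Omega$ for small $\ep$.
Moreover,
\begin{align*}
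a(x)(Sv-v)(x)&=\int_\Omega\eta_\ep(x-x')(v(x')-v(x))\xd x',\\
a(x)\nabla Sv(x)&=\int_\Omega\nabla\eta_\ep(x-x')
\big(v(x')-v(x)+(v-Sv)(x)\big)\xd x' .
\end{align*}
Hence $\ep^{-1}|Sv-v|+|\nabla Sv|\le C\int J|D_\ep v|\xd z$, and the
right side has norm at most $C\|D_\ep v\|_X$ in $H$. Now \eqref{interp}
follows from $\|v\|^2\le\|v\|\|v-Sv\|+\|v\|_*\|Sv\|_V$.

\subsection{Uniform estimates for the dual system}
Omit the index $\ep$, and put $\xi=p+\chi r$ and
$\Lambda=\|y\|+\|r\|$. Test \eqref{d1} with $y=\tau q+\xi$. By
Lemma~\ref{lem:D}(i) and \eqref{est2},
\[
(B_\ep q+f'(\ph)q,y)\ge\tfrac\tau2\|D_\ep q\|_X^2-C\|\xi\|_V^2
-\tau L\|q\|^2-C\|q\|\|\xi\|_6 .
\]
By \eqref{pq}, the right side of \eqref{d1} has norm at most
$C(1+\|b\|_3)(\Lambda+\|\nabla r\|)+\|g_1\|$ in $H$. Testing also
\eqref{d3} with $r$, we obtain
\begin{align*}
-\ddt\|y\|^2+\tau\|D_\ep q\|_X^2
&\le C_0\|\nabla r\|^2+C(1+\|b\|_3^2)\Lambda^2+\|g_1\|^2,\\
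-\ddt\|r\|^2+2\|\nabla r\|^2&\le C\Lambda^2+\|g_2\|^2 .
\end{align*}
Add $C_0$ times the second inequality to the first. By \eqref{est1} and
Gronwall's lemma, $\Lambda$ is bounded in $L^\infty(0,T)$ and $D_\ep q$ in
$L^2(X)$. Then \eqref{pq} bounds $p$ in $L^\infty(W)$ and $q$ in
$L^\infty(H)$. The heat equation \eqref{d3} bounds $r$ in
$H^1(H)\cap L^\infty(V)\cap L^2(W)$. Since
$\|B_\ep q\|_*\le C\|D_\ep q\|_X$, equation \eqref{d1} bounds $y$ in
$H^1(V^*)$.

\subsection{Passage to the limit in the dual system}
Take weak$^*$ limits $p,q,r,y$ along a subsequence. By Aubin--Lions,
$y_\ep\to y$ in $C(V^*)$ and $r_\ep\to r$ in $C(H)\cap L^2(V)$. The proof of
Lemma~\ref{lem:D}(ii), with $\zeta\in C_c^\infty(Q)$, gives $q\in L^2(V)$
and $D_\ep q_\ep\wto D_0q$ in $L^2(X)$. By Lemma~\ref{lem:D}(i),
$B_\ep q_\ep\wto B_0q$ in $L^2(V^*)$ and $D_\ep(y_\ep-y)$ is bounded in
$L^2(X)$. So \eqref{interp} gives $y_\ep\to y$ in $L^2(Q)$.

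Equations \eqref{d2} and \eqref{d3} and the final conditions pass to the
limit, because $P(\ph_\ep)\to P(\ph)$ boundedly and in measure. By
\eqref{ell},
\begin{multline*}
(I+\tau B_0+\tau P(\ph_\ep))(p_\ep-p)\\
=y_\ep-y+(\tau P(\ph_\ep)-\chi)(r_\ep-r)-\tau(P(\ph_\ep)-P(\ph))(p-r),
\end{multline*}
and the right side tends to zero in $L^2(Q)$. Thus $p_\ep\to p$ in $L^2(W)$
and $q_\ep\to q$ in $L^2(Q)$.

Finally, $\ph_\ep\to\ph$ in $L^4(Q)$ by \eqref{est2}. So $f'(\ph_\ep)$,
$P'(\ph_\ep)(p_\ep-r_\ep)$ and $h'(\ph_\ep)p_\ep$ converge strongly in
$L^2(Q)$. Their cofactors $q_\ep$, $\theta_\ep-\mu_\ep$ and $u_\ep$
converge weakly there, and \eqref{d1} passes to the limit against test
functions in $C^\infty(\overline Q)$. These are dense in $L^2(V)$, so
$(p,q,r)$ solves the local dual system. By uniqueness the whole sequence
converges, and Theorem~\ref{th:dual} is proved.\qed

\end{document}
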